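\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TG}{\mathbb{T}G}
\newcommand{\Cour}[1]{[\![#1]\!]}
\newcommand{\on}{\operatorname}
\newcommand{\Ad}{\on{Ad}}
\newcommand{\Pair}{\on{Pair}}
\newcommand{\id}{\on{id}}
\newcommand{\pr}{\on{pr}}
\newcommand{\gr}{\on{gr}}
\newcommand{\ann}{\on{ann}}
\newcommand{\az}{\mathsf{a}}
\newcommand{\sz}{\mathsf{s}}
\newcommand{\tz}{\mathsf{t}}
\newcommand{\dr}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\da}{\dashrightarrow}
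\newcommand{\rra}{\rightrightarrows}

\begin{document}
\sloppy
\title{A short proof of the integration theorem for Manin pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li-Bland and Meinrenken showed that a Manin pair $(\EE,A)$, equivariant for the
jet groupoid of an integration $G$ of $A$, determines a multiplicative morphism
of Manin pairs from $(\TG,TG)$ to the pair groupoid of $(\EE,A)$. We give a short,
self-contained proof, with no connectedness assumption on $G$. The two equations
describing the morphism turn out to be orthogonality relations, and its algebraic
properties follow from this. Involutivity is obtained by restricting the Courant
tensor to a bisection.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Several integration theorems in Poisson geometry follow one pattern. A geometric
structure determines a Lie algebroid $A$, and once $A$ has been integrated to a
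source-simply connected groupoid, the rest of the structure integrates as well.
Mackenzie and Xu \cite{mac:int} established this for Lie bialgebroids, and in
particular for Poisson manifolds. Bursztyn, Crainic, Weinstein and Zhu
\cite{bur:int} treated twisted Dirac structures, and Iglesias-Ponte,
Laurent-Gengoux and Xu \cite{igl:uni} treated quasi-Lie bialgebroids.

Li-Bland and Meinrenken \cite{lib:int} derived all of these results from a single
theorem. It concerns a Manin pair $(\EE,A)$ over $M$ and an arbitrary Lie groupoid
$G\rra M$ integrating $A$, whose jet groupoid $\wh G=J^1(G)$ acts on $\EE$ as in
Definition \ref{def:equivariant} below. Put $\Pair(\EE)=\EE\times\ol\EE$ and
\begin{equation}\label{eq:alphabeta}
\begin{aligned}
\alpha&\colon \EE\to TM\oplus A^*,&\quad
 \alpha(\zeta)&=\az_\EE(\zeta)-\pr_{A^*}(\zeta),\\
\beta&\colon A\oplus T^*M\to\EE,&\quad
 \beta(\xi+\nu)&=\xi-\az_\EE^*(\nu),
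\end{aligned}
\end{equation}
where $\pr_{A^*}(\zeta)=\la\zeta,\cdot\ra|_A$. The bundles $TM\oplus A^*$ and
$A\oplus T^*M$ are the units and the core of the groupoid $\TG=TG\oplus T^*G$.
We write $[\,\cdot\,]$ for the projection from $\TG|_M$ to the core, and
$l_{\wh g}$ for left translation.
\medskip

\noindent{\bf Theorem A} \cite[Theorems A1, A2 and 3.10]{lib:int}{\bf .}
\emph{For every $\wh G$-equivariant Manin pair $(\EE,A)$, there is exactly one
multiplicative, $\wh G\times\wh G$-equivariant Courant morphism
$R\colon\TG\da\Pair(\EE)$ over $(\tz,\sz)\colon G\to M\times M$ whose units form
the graph of $\alpha$. It is a morphism of Manin pairs
\[ R\colon(\TG,TG)\da(\Pair(\EE),A\times A).\]
If $\wh g\in\wh G$ is any lift of $g\in G$, then $x\in\TG|_g$ is $R$-related to
$(\zeta',\zeta)\in\EE_{\tz(g)}\times\EE_{\sz(g)}$ precisely when
\begin{equation}\label{eq:explicit}
\tz(x)=\alpha(\zeta'),\qquad
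\beta([l_{\wh g^{-1}}x])=\zeta-\Ad_{\wh g^{-1}}\zeta'.
\end{equation}}

For source-simply connected $G$, the existence of such a morphism goes back to
Li-Bland's thesis \cite[Section 6.2.1]{lib:th}, which relies on supergeometry.
The only proof of the general statement known to us is that of \cite{lib:int}.
There $R$ is built over the units and then translated. This requires invariance
under the left and right actions of the kernel of $\wh G\to G$, which is deduced
from explicit formulas for these actions \cite[Appendix B]{lib:int}. The hardest
part is involutivity \cite[Appendix A]{lib:int}. Sections are extended off the
units, using a tubular neighborhood constructed from a frame of $A$, and six
types of Courant brackets are examined.

The proof given here rests on two observations about a pair of subspaces $\Psi_g$
and $\Lambda_{\wh g}$ of the fiber of $\Pair(\EE)\times\ol{\TG}$. The first
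subspace consists of right-translated core elements, and the second is the left
translate of the graph of $\alpha$.
\begin{enumerate}
\item \emph{The two equations \eqref{eq:explicit} express orthogonality to
$\Psi_g$ and to $\Lambda_{\wh g}$.} We define $R_g$ as the span of $\Psi_g$ and
all the $\Lambda_{\wh g}$. One isotropy check then shows that $R$ is Lagrangian
and is given by \eqref{eq:explicit} for every lift. Multiplicativity and
uniqueness follow from $R=R^\perp$, and equivariance follows from
multiplicativity.
\item \emph{The Courant tensor of $R$ can be computed on subbundles with smaller
support.} By equivariance, it has $\Psi_g$ in its kernel. On $\Lambda_{\wh g}$ it
can be computed along a single bisection $B$, where it vanishes because $\Ad_B$
preserves brackets. This replaces \cite[Appendix A]{lib:int}, and needs no frames,
coordinates or special extensions of sections.
\end{enumerate}

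We assume no result of \cite{lib:int}, but several ingredients come from there.
The two kinds of elements appear in that paper (with left-translated core
elements), as do the fact that the flows of the core sections preserve $R$ and,
in its Appendix B, the identity in Lemma \ref{lem:alphabeta}(d). The Courant
tensor was introduced by Courant \cite{cou:di}. Frejlich and M\u{a}rcu\c{t}
\cite[Section 3]{fre:dua} test it on two summands of a Lagrangian subbundle, with
both summands defined over the whole base. For isotropic subbundles along
submanifolds, Vysok\'y \cite[Section 2]{vys:hit} proves statements closely related
to our Lemma \ref{lem:tensor}. What we add is the use of observations (1) and (2)
to prove Theorem A.

Section \ref{sec:background} collects standard facts about $\TG$ and introduces
the Courant tensor. Section \ref{sec:manin} recalls the definition of an
equivariant Manin pair and proves Theorem A.

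\bigskip
{\bf Notation and conventions.}
Our signs agree with \cite{lib:int}. The source and target of any groupoid are
written $\sz,\tz$, and $gh=g\circ h$ is defined when $\sz(g)=\tz(h)$. The Lie
algebroid of $G$ is $A=TG|_M/TM$, with anchor $\az_A$. The left- and
right-invariant vector fields $\xi^L,\xi^R$ both represent $\xi\in\Gamma(A)$
along $M$, and
\[ T\tz(\xi^L)=0,\quad T\sz(\xi^L)=\az_A(\xi),\qquad
T\tz(\xi^R)=-\az_A(\xi),\quad T\sz(\xi^R)=0.\]
A bar over a Courant algebroid reverses the metric and keeps the bracket and
anchor. Sections and flows need only be defined locally.

\section{Groupoids and Courant algebroids}\label{sec:background}
The first two subsections review standard material, for which see
\cite{gra:vb,mac:gen}.

\subsection{The groupoid $\TG$}
The cotangent groupoid $T^*G\rra A^*=\ann(TM)$ is defined by
\begin{gather*}
\la\sz(\mu),\xi\ra=\la\mu,\xi^L\ra,\qquad \la\tz(\mu),\xi\ra=\la\mu,\xi^R\ra,\\
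\la\mu_1\circ\mu_2,v_1\circ v_2\ra=\la\mu_1,v_1\ra+\la\mu_2,v_2\ra .
\end{gather*}
Its direct sum with $TG\rra TM$ is the groupoid $\TG\rra TM\oplus A^*$. The
structure maps are fiberwise linear, and the metric is \emph{multiplicative}:
\begin{equation}\label{eq:metric}
\la x_1\circ x_2,\,y_1\circ y_2\ra=\la x_1,y_1\ra+\la x_2,y_2\ra .
\end{equation}
The class of $x=v+\mu\in\TG|_M$ in the core $A\oplus T^*M$ is
$[x]=(v\bmod TM)+\mu|_{TM}$. Thus $\la x,y\ra=\la[x],y\ra$ for all units $y$.

A core element $\gamma=\xi+\nu$ at $\tz(g)$ has the right translate
$\gamma^R_g=\xi^R_g+(T_g\tz)^*\nu$. The formulas above give, for $x\in\TG|_g$,
\begin{equation}\label{eq:right}
\begin{aligned}
\la\gamma^R_g,x\ra&=\la\gamma,\tz(x)\ra,&\qquad
 \gamma^R_g\circ 0_h&=\gamma^R_{gh},\\
\sz(\gamma^R_g)&=0,&\qquad
 \tz(\gamma^R_g)&=-\az_A(\xi)-\az_A^*(\nu).
\end{aligned}
\end{equation}

\subsection{The jet groupoid}
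A local bisection is a submanifold $B\subset G$ on which $\sz$ and $\tz$ are open
embeddings. The arrows of $\wh G\rra M$ over $g$ are the tangent spaces
$\wh g=T_gB$ of local bisections through $g$. Equivalently, they are the common
complements of $\ker T_g\sz$ and $\ker T_g\tz$.

Left and right multiplication by $B$ are local diffeomorphisms of $G$, and so
lift to metric preserving maps $l_B,r_B$ of $\TG$. On each fiber these depend
only on a tangent space of $B$, and they define two commuting actions of $\wh G$:
\begin{equation}\label{eq:translations}
l_{\wh g}(x)=n\circ x,\qquad r_{\wh g^{-1}}(x)=x\circ n^{-1}.
\end{equation}
In each formula, $n$ is the unique element of $\wh g\oplus\ann(\wh g)$ for which
the product is defined. Conjugation $\Ad_{\wh g}=l_{\wh g}\,r_{\wh g^{-1}}$
induces representations on $TM$ and $A$, and the dual representations on $T^*M$
and $A^*$. In particular, for a unit $y$, the translate $l_{\wh g}(y)$ is the
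element of $\wh g\oplus\ann(\wh g)$ with source $y$, and its target is
$\Ad_{\wh g}y$.

Let $K$ be the kernel of $\wh G\to G$. Its elements over $m\in M$ are the
subspaces
\begin{equation}\label{eq:k}
k=\{u+f(u)^L\mid u\in T_mM\},
\end{equation}
where $f\colon T_mM\to A_m$ is linear and $\id+\az_Af$ is invertible.

\subsection{The Courant tensor}
We use the non-skew-symmetric bracket, as in \cite{lib:dir}. In any Courant
algebroid $\FF$, with anchor $\az$, one has
\begin{equation}\label{eq:axioms}
\begin{aligned}
\az(\sigma_1)\la\sigma_2,\sigma_3\ra
 &=\la\Cour{\sigma_1,\sigma_2},\sigma_3\ra+\la\Cour{\sigma_1,\sigma_3},\sigma_2\ra,\\
\az(\sigma_3)\la\sigma_1,\sigma_2\ra
 &=\la\Cour{\sigma_1,\sigma_2},\sigma_3\ra+\la\Cour{\sigma_2,\sigma_1},\sigma_3\ra .
\end{aligned}
\end{equation}
Moreover $\Cour{\sigma,\cdot}$ satisfies the Leibniz rule with respect to
$\az(\sigma)$, the composition $\az\az^*$ is zero, and
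$\Cour{\az^*\dr\varphi,\cdot}=0$ for all functions $\varphi$. In a product of
Courant algebroids, sections coming from the factors are bracketed componentwise.

Call a subbundle $L\subset\FF$ along a submanifold $S$ \emph{admissible} if it is
isotropic and $\az(L)\subset TS$. Let $\Gamma(\FF,L)$ denote the sections of
$\FF$ that take values in $L$ along $S$.

\begin{lemma}\label{lem:tensor}
For admissible $L$, the formula
\[ \Upsilon_L(\sigma_1,\sigma_2,\sigma_3)
=\la\Cour{\sigma_1,\sigma_2},\sigma_3\ra|_S,\qquad \sigma_i\in\Gamma(\FF,L),\]
defines a tensor $\Upsilon_L\in\Gamma(\wedge^3L^*)$. If $L'\subset L$ is
admissible along a submanifold $S'\subset S$, then $\Upsilon_{L'}$ is the
restriction of $\Upsilon_L$ to $L'$.
\end{lemma}
\begin{proof}
The functions $\la\sigma_i,\sigma_j\ra$ vanish on $S$, and the vector fields
$\az(\sigma_i)$ are tangent to $S$. Hence the left sides of \eqref{eq:axioms}
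vanish on $S$, and $\Upsilon_L$ is skew-symmetric. It is pointwise in
$\sigma_3$, and therefore in all three arguments. For the second claim, extend a
vector of $L'$ to a local section of $L'$, then of $L$, then of $\FF$. Such
sections compute both tensors.
\end{proof}

An admissible Lagrangian subbundle $L$ is a \emph{Dirac structure along $S$} if
$\Gamma(\FF,L)$ is closed under the bracket. Since $L=L^\perp$, this is
equivalent to $\Upsilon_L=0$.

\begin{example}\label{ex:conormal}
The bracket of $\TG$ is
$\Cour{X_1+\mu_1,X_2+\mu_2}=[X_1,X_2]+\mathcal{L}_{X_1}\mu_2-\iota_{X_2}\dr\mu_1$.
If the $X_i$ are tangent to a submanifold $B$ and the $\mu_i$ pull back to zero
on $B$, then the bracket has the same two properties. Thus $TB\oplus\ann(TB)$ is
a Dirac structure along $B$.
\end{example}

\section{Integration of equivariant Manin pairs}\label{sec:manin}

\subsection{Definitions}
A \emph{Manin pair} $(\EE,A)$ consists of a Courant algebroid and a Dirac
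structure along its whole base. A \emph{Courant morphism}
$R\colon\EE_1\da\EE_2$ over a map $\Phi$ is a Dirac structure in
$\EE_2\times\ol{\EE}_1$ along the graph of $\Phi$. It is a \emph{morphism of
Manin pairs} $(\EE_1,A_1)\da(\EE_2,A_2)$ if $R(A_1)\subset A_2$ and
$R^{-1}(0)\cap A_1=0$; see \cite{bur:cou}. A Courant morphism
$\TG\da\Pair(\EE)$ is \emph{multiplicative}, or a $\mathcal{CA}$-groupoid
morphism, if it is a Lie subgroupoid of the product.

The following is \cite[Definition 3.4]{lib:int}, with the action of $K$
prescribed in \cite[Appendix B]{lib:int} written out.

\begin{definition}\label{def:equivariant}
Let $G\rra M$ integrate $A$. The Manin pair $(\EE,A)$ is
\emph{$\wh G$-equivariant} if it carries a representation $\Ad$ of $\wh G$ on
$\EE$ that extends the one on $A$ and has the following properties.
\begin{enumerate}
\item[(i)] Its derivative is the representation
$\nabla_{j^1\xi}=\Cour{\xi,\cdot}$ of $J^1(A)$.
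\item[(ii)] The element $k\in K$ in \eqref{eq:k} acts by
\[ \Ad_k=\id-f\,(\id+\az_Af)^{-1}\az_\EE+\az_\EE^*\,f^*\pr_{A^*}.\]
\item[(iii)] It preserves the metric and commutes with the anchor. For each local
bisection $B$, the bundle map $\Ad_B$ formed by the $\Ad_{T_bB}$, $b\in B$,
preserves brackets.
\end{enumerate}
\end{definition}

We will use (i) in the following form. The flow of $-\xi^R$ is left
multiplication by a family of local bisections $B_\tau$, and pulling back
sections of $\EE$ by $\Ad_{B_\tau}$ gives
\begin{equation}\label{eq:derivative}
\frac{\dr}{\dr\tau}\Big|_{\tau=0}(\Ad_{B_\tau})^*\zeta=\Cour{\xi,\zeta}.
\end{equation}

\begin{lemma}\label{lem:alphabeta}
For a $\wh G$-equivariant Manin pair, the maps \eqref{eq:alphabeta} satisfy:
\begin{enumerate}
\item[(a)] $\la\gamma,\alpha(\zeta)\ra=-\la\beta(\gamma),\zeta\ra$,
\item[(b)] $\tz(\gamma^R_g)=-\alpha(\beta(\gamma))$,
\item[(c)] $\alpha(\Ad_{\wh g}\zeta)=\Ad_{\wh g}\alpha(\zeta)$,
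\item[(d)] $\beta([l_k\alpha(\zeta)])=\zeta-\Ad_k\zeta$ for $k\in K$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\gamma=\xi+\nu$, both sides of (a) equal
$\la\nu,\az_\EE\zeta\ra-\la\xi,\zeta\ra$. Part (b) follows from
\eqref{eq:right}, since $\az_\EE|_A=\az_A$, $\pr_{A^*}|_A=0$ and
$\az_\EE\az_\EE^*=0$. Part (c) holds because the action respects the anchor, the
metric and the inclusion of $A$.

For (d), let $k$ be as in \eqref{eq:k}. Then $l_k\alpha(\zeta)=v+\mu$ is the
element of $k\oplus\ann(k)$ with source $\alpha(\zeta)$. Hence $v=w+f(w)^L$ with
$(\id+\az_Af)w=\az_\EE\zeta$, while
$\la\mu,u\ra=-\la\mu,f(u)^L\ra=\la\zeta,f(u)\ra$ for $u\in T_mM$. That is,
\[ [v+\mu]=f(\id+\az_Af)^{-1}\az_\EE\zeta+f^*\pr_{A^*}\zeta .\]
Now apply $\beta$ and compare with (ii).
\end{proof}

\subsection{Two families of arrows}
From now on, let
\[ \FF=\EE\times\ol\EE\times\ol{\TG}.\]
This is a Courant algebroid over $M\times M\times G$, and also a groupoid. Its
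metric satisfies \eqref{eq:metric}, because those of $\Pair(\EE)$ and $\TG$ do.
Write $\FF_g$ for the fiber at $(\tz(g),\sz(g),g)$. The graph $\gr(\alpha)$
consists of the units $e(\zeta)=(\zeta,\zeta,\alpha(\zeta))$.

For $\gamma\in(A\oplus T^*M)_{\tz(g)}$, $\zeta\in\EE_{\sz(g)}$ and a lift
$\wh g$ of $g$, put
\[ \psi_g(\gamma)=\big(\beta(\gamma),\,0,\,-\gamma^R_g\big),\qquad
\lambda_{\wh g}(\zeta)=\big(\Ad_{\wh g}\zeta,\,\zeta,\,l_{\wh g}\alpha(\zeta)\big).\]
Let $\Psi_g,\Lambda_{\wh g}\subset\FF_g$ be the images of these two injective
linear maps. Note that $\lambda_{\wh g}=e$ when $\wh g$ is a unit. By Lemma
\ref{lem:alphabeta}(b),(c), all these arrows begin and end in $\gr(\alpha)$:
\begin{equation}\label{eq:ends}
\begin{aligned}
\sz(\psi_g(\gamma))&=e(0),&\qquad \tz(\psi_g(\gamma))&=e(\beta(\gamma)),\\
\sz(\lambda_{\wh g}(\zeta))&=e(\zeta),&\qquad
 \tz(\lambda_{\wh g}(\zeta))&=e(\Ad_{\wh g}\zeta).
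\end{aligned}
\end{equation}

Let $z=(\zeta',\zeta,x)\in\FF_g$. Lemma \ref{lem:alphabeta}(a), together with
\eqref{eq:right} and the invariance of the metrics, gives
\begin{equation}\label{eq:pairings}
\begin{aligned}
\la\psi_g(\gamma),z\ra
 &=\la\beta(\gamma),\zeta'\ra+\la\gamma^R_g,x\ra\\
 &=\big\la\gamma,\ \tz(x)-\alpha(\zeta')\big\ra,\\
\la\lambda_{\wh g}(\eta),z\ra
 &=\la\eta,\Ad_{\wh g^{-1}}\zeta'-\zeta\ra-\la\alpha(\eta),l_{\wh g^{-1}}x\ra\\
 &=\big\la\eta,\ \beta([l_{\wh g^{-1}}x])-\zeta+\Ad_{\wh g^{-1}}\zeta'\big\ra .
\end{aligned}
\end{equation}
So the first equation in \eqref{eq:explicit}, which says that
$\tz(z)\in\gr(\alpha)$, is equivalent to $z\perp\Psi_g$. The second is equivalent
to $z\perp\Lambda_{\wh g}$.

The action of $\wh G\times\wh G$ in Theorem A is
\[ (\wh h_1,\wh h_2)\cdot z
=\big(\Ad_{\wh h_1}\zeta',\ \Ad_{\wh h_2}\zeta,\ l_{\wh h_1}r_{\wh h_2^{-1}}x\big).\]
If $z$ begins and ends in $\gr(\alpha)$, then by \eqref{eq:translations} this is
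a groupoid product:
\begin{equation}\label{eq:action}
(\wh h_1,\wh h_2)\cdot z
=\lambda_{\wh h_1}(\zeta')\circ z\circ\lambda_{\wh h_2}(\zeta)^{-1}.
\end{equation}

\subsection{The integration theorem}
Define $R_g\subset\FF_g$ to be the span of $\Psi_g$ and of the spaces
$\Lambda_{\wh g}$ for \emph{all} lifts $\wh g$ of $g$. Let $R$ be the union of
the $R_g$. By \eqref{eq:ends},
\begin{equation}\label{eq:units}
\sz(R)=\tz(R)=\gr(\alpha)\subset R .
\end{equation}

\begin{proof}[Proof of Theorem A]
1) {\it $R$ is a Lagrangian subbundle, described by \eqref{eq:explicit}.}
Since $\tz(R)=\gr(\alpha)$, all of $R_g$ is orthogonal to $\Psi_g$. Fix a lift
$\wh g$. Every lift of $g$ has the form $\wh gk$ with $k\in K$, and Lemma
\ref{lem:alphabeta}(d) says that $\lambda_{\wh gk}(\zeta)$ satisfies the second
equation in \eqref{eq:explicit}. Thus $\Lambda_{\wh gk}\perp\Lambda_{\wh g}$. As
$\wh g$ was arbitrary, $R_g$ is isotropic.

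Looking at middle components, we see that $\Psi_g\cap\Lambda_{\wh g}=0$. The sum
of these two spaces therefore has dimension
$\dim G+\on{rank}\EE=\frac12\dim\FF_g$. It follows that $R_g$ is Lagrangian, and
that
\begin{equation}\label{eq:decomposition}
R_g=\Psi_g\oplus\Lambda_{\wh g}=\Psi_g^\perp\cap\Lambda_{\wh g}^\perp
\end{equation}
for every lift. By \eqref{eq:pairings}, the last expression is the solution space
of \eqref{eq:explicit}. The middle expression shows that $R$ is smooth, since
locally $\wh g$ can be chosen to depend smoothly on $g$.
\smallskip

2) {\it $R$ is a $\wh G\times\wh G$-invariant Lie subgroupoid with units
$\gr(\alpha)$.}
By \eqref{eq:right} and \eqref{eq:action},
\[ \psi_{gh}(\gamma)=\psi_g(\gamma)\circ 0_h,\qquad
\lambda_{\wh g\wh h}(\zeta)
=\lambda_{\wh g}(\Ad_{\wh h}\zeta)\circ\lambda_{\wh h}(\zeta).\]
So $R_{gh}$ is spanned by elements of $R_g\circ R_h$. The latter set is isotropic
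by \eqref{eq:metric}, and hence $R_g\circ R_h\subset R_{gh}^\perp=R_{gh}$.

For inverses, let $z\in R_g$. Given $w\in R_{g^{-1}}$, use \eqref{eq:ends} to
choose $y\in\Lambda_{\wh g}$ with $\sz(y)=\tz(w)$. Then \eqref{eq:metric} gives
\[ \la z^{-1},w\ra=\la z\circ z^{-1},y\circ w\ra-\la z,y\ra=0,\]
because all four elements on the right lie in $R$. Hence $z^{-1}\in R$. By
\eqref{eq:units}, $R$ is a subgroupoid with units $\gr(\alpha)$. Its source map
is fiberwise onto and covers $\sz\colon G\to M$, so it is a submersion.
Invariance now follows from \eqref{eq:action}.
\smallskip

3) {\it $R$ is admissible, and $\Psi_g$ lies in the kernel of $\Upsilon_R$.}
For $(\zeta',\zeta,v+\mu)\in R$, the tangent components of \eqref{eq:units} read
$T\tz(v)=\az_\EE(\zeta')$ and $T\sz(v)=\az_\EE(\zeta)$. So $R$ is admissible
along the graph of $(\tz,\sz)$.

Every element of $\Psi_g$ is the value of a section
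\[ \psi=\big(\xi-\az_\EE^*\dr\varphi,\ 0,\ -\xi^R-\dr(\tz^*\varphi)\big)
\in\Gamma(\FF,R),\]
with $\xi\in\Gamma(A)$ and $\varphi\in C^\infty(M)$. The terms involving
$\varphi$ do not contribute to $\Cour{\psi,\cdot}$. Let
$F_\tau=\Ad_{B_\tau}\times\id\times\, l_{B_\tau}$, with $B_\tau$ as in
\eqref{eq:derivative}. Then
\[ \Cour{\psi,\sigma}=\frac{\dr}{\dr\tau}\Big|_{\tau=0}F_\tau^*\sigma .\]
Indeed, for sections $\sigma$ coming from the three factors, this follows from
\eqref{eq:derivative} and $\Cour{X,\cdot}=\mathcal{L}_X$ on $\TG$, and both sides
obey the same Leibniz rule. By Step 2, $F_\tau$ preserves $R$. Therefore
$\Cour{\psi,\cdot}$ preserves $\Gamma(\FF,R)$, and
$\Upsilon_R(\psi,\cdot,\cdot)=0$.
\smallskip

4) {\it $R$ is a Dirac structure.}
Choose a local bisection $B$ through $g$, and take $\wh g=T_gB$. By Step 3 and
\eqref{eq:decomposition}, it suffices to show that $\Upsilon_R$ vanishes on
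$\Lambda_{\wh g}$.

The spaces $\Lambda_{T_bB}$ form a subbundle $\Lambda\subset R$ along
$\{(\tz(b),\sz(b),b)\mid b\in B\}$. The third components of its elements lie in
$TB\oplus\ann(TB)$, so $\Lambda$ is admissible. By Lemma \ref{lem:tensor}, we may
compute $\Upsilon_\Lambda$ instead. Any three vectors in $\Lambda_{\wh g}$ are
the values of sections
\[ \sigma_i=(\Ad_B\zeta_i,\ \zeta_i,\ x_i)\in\Gamma(\FF,\Lambda),\]
where $\zeta_i\in\Gamma(\EE)$, and $x_i\in\Gamma(\TG)$ is an arbitrary extension
of the section $b\mapsto l_{T_bB}\,\alpha(\zeta_i(\sz(b)))$ along $B$. The value
of $\Upsilon_\Lambda$ on these vectors is
\[ \la\Cour{\Ad_B\zeta_1,\Ad_B\zeta_2},\Ad_B\zeta_3\ra_{\tz(g)}
-\la\Cour{\zeta_1,\zeta_2},\zeta_3\ra_{\sz(g)}
-\la\Cour{x_1,x_2},x_3\ra_g .\]
The first two terms cancel by (iii), and the third is zero by Example
\ref{ex:conormal}.
\smallskip

5) {\it $R$ is a morphism of Manin pairs.}
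Let $z=(\zeta',\zeta,v)\in R_g$ with $v\in TG$. By \eqref{eq:units},
$\alpha(\zeta')$ and $\alpha(\zeta)$ lie in $TM$, which means that
$\zeta',\zeta\in A$. Suppose $\zeta'=\zeta=0$. Then \eqref{eq:decomposition}
shows that $z=\psi_g(\xi+\nu)$ for some $\xi,\nu$. Here $\nu=0$ since $v$ has no
cotangent part, and then $\xi=\zeta'=0$. Thus $v=0$.
\smallskip

6) {\it $R$ is unique.}
Let $R'$ be another multiplicative, equivariant Courant morphism over
$(\tz,\sz)$ with units $\gr(\alpha)$. Its elements have targets in
$\gr(\alpha)$, so $R'_g\perp\Psi_g$. It contains the left translates
$\lambda_{\wh g}(\zeta)$ of its units, so $R'_g\perp\Lambda_{\wh g}$. By
\eqref{eq:decomposition} we have $R'\subset R$, and the two ranks are equal.
\end{proof}

\begin{remark}
Step 6 uses only the left action of $\wh G$. It therefore also gives the stronger
form of uniqueness mentioned in the introduction of \cite{lib:int}.
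\end{remark}

\begin{remark}
Condition (ii) of Definition \ref{def:equivariant} is needed only to compare two
lifts in Step 1. Condition (i) enters only in Step 3, and the invariance of the
bracket only in Step 4. That such an action always exists for source-simply
connected $G$ is a separate result \cite[Proposition 3.5]{lib:int}, which we
neither use nor reprove.
\end{remark}

\end{document}
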